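\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lower Bounds by Sign Variations and Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $1+x+\cdots+x^d$ cannot be written as a linear combination of fewer than $\lceil (d+1)/2\rceil$ powers of real polynomials of degree~1, however large the exponents. This is exactly optimal, since that many terms suffice for every polynomial of degree $d$. The previous bound for unrestricted exponents was $(d+2)/4$. We also show that a nonzero combination of $l$ such powers has at most $12l$ distinct real roots. Over the complex numbers the known explicit bounds are of order $\sqrt d$. We obtain $\Omega(d^{2/3})$ for a polynomial whose nonzero coefficients are small powers of $\pi$, and $\Omega(d^{1-\varepsilon})$ with a fixed number of transcendental constants. The complex problem with rational coefficients remains open.
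\end{abstract}

\section{Introduction}

This paper is about the number of terms needed to write a polynomial $f$ of degree $d$ as
\begin{equation}\label{model}
f(x)=\sum_{i=1}^l \beta_i (x+y_i)^{e_i}.
\end{equation}
The exponents $e_i$ are nonnegative integers and may exceed $d$. The constants $\beta_i,y_i$ are real, except in Section~\ref{fields}.

Garc\'ia-Marco and Koiran~\cite{GMK} observed that $\lceil (d+1)/2\rceil$ terms always suffice, and proved the first linear lower bounds. They gave explicit polynomials which need $\lfloor (d+2)/4\rfloor$ terms. They also showed that $(x+1)^{d+1}-x^{d+1}$ needs more than $(d-1)/2$ terms under the restriction $e_i\le d$, although two terms are enough without it. We close the resulting gap of a factor 2. Our main real result (Theorem~\ref{lb1}) is that the polynomial
$$H(x)=1+x+\cdots+x^d$$
needs exactly $\lceil (d+1)/2\rceil$ terms, for every $d$ and with no restriction on the exponents. No polynomial of degree $d$ is harder. We also strengthen the linear independence theorem of~\cite{GMK} to an exactly optimal inequality (Theorem~\ref{lb3}).

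The same method gives an analogue of Descartes' bound in which both the shifts and the exponents vary.

\begin{theorem}\label{roots}
A nonzero polynomial of the form~(\ref{model}), with real $\beta_i$ and $y_i$, has at most $12l$ distinct real roots.
\end{theorem}

The order of magnitude is right, because $l$ terms can represent any polynomial of degree $2l-1$. The theorem yields a linear lower bound for every polynomial with $d$ distinct real roots.

Over $\cc$ we use a different method. We show in Section~\ref{fields} that
\begin{equation}\label{pi}
\sum_{v=0}^{r^2-1}\pi^{\lfloor v/r\rfloor}x^{rv},
\end{equation}
a polynomial of degree less than $r^3$, needs at least $r^2/3$ complex terms. With $n$ algebraically independent constants in place of $\pi$, the bound $\Omega(d^{2/3})$ becomes $\Omega(d^{(n+1)/(n+2)})$. These results extend to sums of powers of polynomials of any given degree~$t$.

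\subsection*{Motivation and connection to previous work}

Kayal, Koiran, Pecatte and Saha~\cite{KKPS} proposed sums of powers of univariate polynomials of degree $t$ as a simple setting in which to develop lower bound methods for arithmetic circuits. They proved a bound of order $\sqrt{d/t}$. The linear bounds of~\cite{GMK} for $t=1$ rest on real Birkhoff interpolation. They were applied to the uniqueness of representations in~\cite{GKP}, and the complex case was studied further in~\cite{KPG}. To our knowledge, neither the real bounds of~\cite{GMK} nor the complex exponent $1/2$ has been improved since.

Linear bounds on the number of real roots of~(\ref{model}) are classical when all shifts are equal (Descartes) or all exponents are equal (Sylvester). Avenda\~no~\cite{Ave} proved one for sums of terms $cx^a(x+1)^b$. For~(\ref{model}) in general, polynomial bounds follow from the Wronskian method of Koiran, Portier and Tavenas~\cite{KPT}, which was developed for the real $\tau$-conjecture. Binyamini, Kiro, Logunov, Novikov and Zakharov~\cite{BKLNZ} recently gave polynomial bounds for sums of real powers of nonnegative polynomials, and a linear bound for sums of square roots of positive quadratics. We know of no earlier linear bound for~(\ref{model}).

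\subsection*{Sign variations}

Our real results come from the Budan--Fourier rule. We call $-y_i$ the \emph{node} of the term $\beta_i(x+y_i)^{e_i}$. At its node, a term has at most one nonzero derivative. If we move along the real line and add each term when we reach its node, then each term creates at most two sign changes in the sequence of derivatives. We do this once from the left and once from the right, and compare the two counts.

Partial sums of this kind are splines. Counting their sign changes is a classical technique~\cite{dBS}, which also appears in the theory of Birkhoff interpolation~\cite{LJR}. Avenda\~no's proof likewise alternates a variation diminishing operation with the addition of monomials. We add two ingredients: a comparison with a function whose derivatives are all positive, and a count over the whole triangular array of roots provided by Rolle's theorem.

\subsection*{Derivations}

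The method of shifted derivatives~\cite{Kayal,KKPS} bounds the dimension of the space spanned by polynomials $x^af^{(b)}$. We enlarge this space by also differentiating with respect to the transcendental constants of $f$. The dimension contributed by one term stays linear in the order of differentiation, however many constants there are. At order one this is the observation behind Terracini's lemma. Derivations have recently been used for a different purpose, the construction of hitting sets, in~\cite{BLMSSS}.

Polynomials with many algebraically independent coefficients are hard for trivial reasons. Counting arguments~\cite{Str,HS} also handle coefficients of exponential bit size or exponential algebraic degree, and exponential degree appears again in the recent constructions~\cite{Nar} of elusive curves~\cite{Raz}. Our polynomials are of a different kind. For fixed $n$ they have descriptions of size polynomial in $d$ over a fixed finitely generated field. They also have small arithmetic circuits, so arguments which prove hardness for general circuits cannot give our bounds.

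\subsection*{Organization of the paper}

Section~\ref{signs} sets up the counting of sign variations. Theorem~\ref{roots} is proved in Section~\ref{rootsec}, and the real lower bounds in Section~\ref{lbsec}. Section~\ref{fields}, which can be read on its own, treats the complex case. The appendix follows the proof of Theorem~\ref{lb1} on an example.

\section{From powers to sign variations}\label{signs}

For a finite real sequence $u$, let $V(u)$ be the number of sign changes in $u$ after its zeros are deleted. Deleting an entry does not increase $V$. Inserting an entry increases $V$ by at most 2, and by at most 1 at the end of the sequence. The same two bounds therefore hold for changing an entry. If $u_0,\ldots,u_m$ are all nonzero, then
\begin{equation}\label{complement}
V(u_0,u_1,\ldots,u_m)+V(u_0,-u_1,\ldots,(-1)^mu_m)=m,
\end{equation}
since each pair of neighbours counts in exactly one of the two sequences.

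We recall the Budan--Fourier rule in the form that we need.

\begin{lemma}\label{budan}
Let $g$ be a smooth function on an open interval $I$ on which $g^{(D)}$ has no zero.
\begin{itemize}
\item[(i)] Let $z\in I$ and let $\eta>0$ be small enough. Then $g^{(j)}(z\pm\eta)\neq0$ for all $j\le D$. If $g^{(j)}(z)\ne0$, both values have the sign of $g^{(j)}(z)$. If $g^{(j)}(z)=0$, then $g^{(j)}$ and $g^{(j+1)}$ have equal signs at $z+\eta$ and opposite signs at $z-\eta$.
\item[(ii)] For each $j\le D$, the function $z\mapsto V(g^{(j)}(z),\ldots,g^{(D)}(z))$ is nonincreasing on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by downward induction on $j$, using continuity when $g^{(j)}(z)\neq0$ and the mean value theorem when $g^{(j)}(z)=0$. By (i), the count in (ii) takes the same value at $z+\eta$ as at $z$, and at least this value at $z-\eta$. As this holds near every $z\in I$, the count is nonincreasing.
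\end{proof}

In particular, for a polynomial $g$ and $h\ge0$, the coefficient sequence of $g(x+h)$ has at most as many sign changes as that of $g(x)$.

\begin{lemma}\label{horner}
Let $g$ be a sum of $k$ terms $\beta_i(x+y_i)^{e_i}$ with $e_i=D$ and $l$ such terms with $e_i<D$, where $k+l\ge1$. If $y_i\ge0$ for all $i$, then
$$V(g(0),g'(0),\ldots,g^{(D)}(0))\le k+2l-1.$$
\end{lemma}

\begin{proof}
Number the $m=k+l$ terms so that $y_1\ge\cdots\ge y_m$, and set
$$g_1(x)=\beta_1x^{e_1},\qquad g_{i+1}(x)=g_i(x+y_i-y_{i+1})+\beta_{i+1}x^{e_{i+1}}.$$
Then $g(x)=g_m(x+y_m)$. The coefficient sequence of $g_1$ has no sign change, and the shifts create none. Each later monomial creates at most one sign change if its exponent is $D$, and at most two otherwise. The total is at most $k+2l-1$ because the first term costs nothing.
\end{proof}

The next proposition keeps track of this process at every point and for every order of differentiation. Fix terms $f_i=\beta_i(x+y_i)^{e_i}$ for $1\le i\le l$, an integer $D$ larger than all the $e_i$, and an open interval $I$ containing all the nodes. Let $\phi$ be a smooth function such that $\phi,\phi',\ldots,\phi^{(D)}$ are positive on $I$. For $z\in I$ and $0\le j\le D$, define
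\begin{align*}
L_z&=\phi+\sum_{i:\;z+y_i\ge0}f_i,\\
\Phi(z,j)&=V\big(L_z^{(j)}(z),\ldots,L_z^{(D)}(z)\big)+2\,\#\{i:\ z+y_i<0\}.
\end{align*}
Here $L_z$ is a function of $x$, which we differentiate before setting $x=z$.

\begin{proposition}\label{potential}
The function $\Phi$ is nonincreasing in $z$ and in $j$, and $0\le\Phi\le2l$. If $L_z^{(j)}(z)\ne0$, its sign is $(-1)^{\Phi(z,j)}$.
\end{proposition}

\begin{proof}
Increasing $j$ deletes entries, so it cannot increase $\Phi$.

For monotonicity in $z$, it is enough to compare points $z'<z$ with no node strictly between them. Since $L_{z'}^{(D)}=\phi^{(D)}>0$, Lemma~\ref{budan} shows that the derivatives of $L_{z'}$ of orders $j,\ldots,D$ have at most as many sign changes at $z$ as at $z'$. We pass from $L_{z'}$ to $L_z$ by adding the terms with node $z$. Each of them changes at most one derivative at $z$, and so raises the first summand of $\Phi$ by at most 2. It also lowers the second summand by 2. Hence $\Phi(z,j)\le\Phi(z',j)$.

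To the left of all nodes we have $L_z=\phi$ and $\Phi=2l$, which gives the upper bound. The last assertion holds because the sequence ends with the positive entry $\phi^{(D)}(z)$, and the second summand of $\Phi$ is even.
\end{proof}

\section{Real roots}\label{rootsec}

Let $f=\sum_{i=1}^l f_i$ be a nonzero polynomial of the form~(\ref{model}) with $N\ge2$ distinct real roots. Choose an interval $I=(-Y,Y)$ containing these roots and all the nodes, and an even integer $D$ larger than all the $e_i$. Note that $D>\deg f\ge N$. Put
$$g=f+\varepsilon_1(x+Y)^D+\varepsilon_2(x-Y)^D.$$
When $z\in I$ is not a node we have $g=L_z+R_z$, where
$$L_z=\varepsilon_1(x+Y)^D+\sum_{z+y_i\ge0}f_i,\qquad
R_z=\varepsilon_2(x-Y)^D+\sum_{z+y_i<0}f_i.$$
The two extra terms serve to remove degenerate cases.

\begin{lemma}\label{perturb}
After replacing $f$ by $-f$ if necessary, we can choose $\varepsilon_1,\varepsilon_2>0$ so that:
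\begin{itemize}
\item[(i)] $g$ has at least $N$ distinct roots in $I$;
\item[(ii)] if $j<N$ and $z\in I$ is a root of $g^{(j)}$, then $z$ is not a node and $L_z^{(j)}(z)=-R_z^{(j)}(z)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $m$ of the $N$ roots have even multiplicity. Changing the sign of $f$ if needed, we may assume that at least $m/2$ of them are local maxima. The polynomial $g-f$ is positive. For small enough $\varepsilon_1,\varepsilon_2$, there are therefore two roots of $g$ near each of these maxima, and at least one near each root of odd multiplicity. This proves (i).

Now fix $\varepsilon_2$. There are only finitely many polynomials $R_z^{(j)}$ with $j<N$. They are nonzero and do not depend on $\varepsilon_1$. Let $Z$ be the finite set formed by the nodes and by the roots in $I$ of these polynomials. For $z\in Z$ and $j<N$, the value $g^{(j)}(z)$ is a nonconstant affine function of $\varepsilon_1$. By avoiding finitely many values of $\varepsilon_1$, we ensure that no $g^{(j)}$ with $j<N$ vanishes on $Z$. This gives (ii).
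\end{proof}

Let $\Phi$ be the function of Proposition~\ref{potential} for the terms $f_i$ and $\phi=\varepsilon_1(x+Y)^D$. Let $\widetilde\Phi$ be the corresponding function for the reflected terms $f_i(-x)$ and $\phi=\varepsilon_2(x+Y)^D$, and set $\Psi(z,j)=\widetilde\Phi(-z,j)$. Then $0\le\Psi\le2l$, and $\Psi$ is nondecreasing in $z$ and nonincreasing in $j$.

If $z$ is not a node, the partial sum used to define $\widetilde\Phi(-z,j)$ is $R_z(-x)$. Hence $(-1)^jR_z^{(j)}(z)$ has sign $(-1)^{\Psi(z,j)}$ whenever it is nonzero. Together with Lemma~\ref{perturb}(ii), this shows that
\begin{equation}\label{parity}
\Phi(z,j)+\Psi(z,j)+j\ \text{ is odd whenever } z\in I,\ j<N,\ g^{(j)}(z)=0.
\end{equation}

\subsection*{Proof of Theorem~\ref{roots}}

Let $z_{0,1}<\cdots<z_{0,N}$ be roots of $g$ in $I$. By Rolle's theorem we can choose, for $1\le j<N$ and $1\le k\le N-j$, a root $z_{j,k}$ of $g^{(j)}$ so that
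$$z_{j,k}<z_{j+1,k}<z_{j,k+1}$$
whenever these points are defined. Write $\Phi_{j,k}=\Phi(z_{j,k},j)$ and $\Psi_{j,k}=\Psi(z_{j,k},j)$. For each of the $\binom N2$ pairs $(j,k)$ with $j\ge0$, $k\ge1$ and $j+k\le N-1$, consider
$$a_{j,k}=\Phi_{j,k}-\Phi_{j,k+1},\quad
b_{j,k}=\Phi_{j,k}-\Phi_{j+1,k},\quad
c_{j,k}=\Psi_{j,k+1}-\Psi_{j+1,k}.$$
These integers are nonnegative by the monotonicity of $\Phi$ and $\Psi$. If all three were zero, we would have
$$\Phi_{j,k+1}+\Psi_{j,k+1}=\Phi_{j+1,k}+\Psi_{j+1,k}.$$
By~(\ref{parity}), the two sides have different parities. Therefore $a_{j,k}+b_{j,k}+c_{j,k}\ge1$.

We now sum over all pairs. The $a_{j,k}$ telescope along each of the $N-1$ lines on which $j$ is constant. The $b_{j,k}$ telescope along the $N-1$ lines on which $k$ is constant, and the $c_{j,k}$ along the $N-1$ lines on which $j+k$ is constant. Each line contributes at most $2l$. Hence
$$\frac{N(N-1)}2\le3(N-1)\cdot2l,$$
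that is, $N\le12l$. \qed

\section{Lower bounds}\label{lbsec}

Our first bound applies to Taylor polynomials of absolutely monotone functions. It holds even if the representation is only required to be correct modulo $x^{d+1}$.

\begin{theorem}[First lower bound]\label{lb1}
Let $\phi$ be a smooth function on an open interval containing $(-\infty,0]$, and assume that $\phi$ and all its derivatives are positive there. If
$$\sum_{i=1}^l\beta_i(x+y_i)^{e_i}\equiv\sum_{j=0}^d\frac{\phi^{(j)}(0)}{j!}\,x^j \pmod{x^{d+1}}$$
with real $\beta_i,y_i$, then $l\ge\lceil(d+1)/2\rceil$. In particular, this many terms are needed for $1+x+\cdots+x^d$ and for $\sum_{j\le d}x^j/j!$.
\end{theorem}

\begin{proof}
Suppose that $p$ of the terms have $y_i>0$ and that the other $q$ have $y_i\le0$. Set
$$G=\phi-\sum_{y_i>0}\beta_i(x+y_i)^{e_i},\qquad R=\sum_{y_i\le0}\beta_i(x+y_i)^{e_i}.$$
By hypothesis, $G^{(j)}(0)=R^{(j)}(0)$ for $j\le d$. Fix $D$ larger than $d$ and than all the $e_i$, so that $G^{(D)}=\phi^{(D)}>0$. Take $\eta>0$ smaller than every positive $y_i$, and small enough for Lemma~\ref{budan}(i) to apply to $G$ at~$0$. Let $\sigma_j\in\{-1,1\}$ be the sign of $G^{(j)}(-\eta)$.

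Apply Proposition~\ref{potential} to $\phi$ and the $p$ terms $-\beta_i(x+y_i)^{e_i}$ of $G$. Since $L_{-\eta}=G$, we obtain
\begin{equation}\label{left}
V(\sigma_0,\ldots,\sigma_{d+1})\le2p.
\end{equation}

Next, put $\sigma'_j=(-1)^j\sigma_j$ and $u_j=(-1)^jR^{(j)}(0)$. For $j\le d$, Lemma~\ref{budan}(i) shows that $\sigma'_j$ is the sign of $u_j$ if $u_j\ne0$, and that $\sigma'_j=\sigma'_{j+1}$ if $u_j=0$. It follows that
\begin{equation}\label{right}
V(\sigma'_0,\ldots,\sigma'_{d+1})=V(u_0,\ldots,u_d,\sigma'_{d+1}).
\end{equation}
If $q=0$, the right-hand side is zero. If $q\ge1$, we note that the $u_j$ are the derivatives at $0$ of $R(-x)$, which is a sum of $q$ terms with nonnegative shifts $-y_i$. Lemma~\ref{horner} gives $V(u_0,\ldots,u_d)\le2q-1$. In both cases~(\ref{right}) is at most $2q$.

By~(\ref{complement}), the left-hand sides of~(\ref{left}) and~(\ref{right}) add up to $d+1$. Thus $d+1\le2p+2q=2l$. The two examples correspond to $\phi(x)=1/(1-x)$ and $\phi(x)=e^x$.
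\end{proof}

The next bound is a restatement of Theorem~\ref{roots}. It applies for instance to the Chebyshev polynomials and to $(x-1)(x-2)\cdots(x-d)$.

\begin{theorem}[Second lower bound]\label{lb2}
If a nonzero polynomial with $d$ distinct real roots is written under form~(\ref{model}) with real constants, then $l\ge d/12$.
\end{theorem}

We turn to linear dependence relations.

\begin{theorem}[Third lower bound]\label{lb3}
Suppose that
\begin{equation}\label{identity}
\sum_{i=1}^k\alpha_i(x+x_i)^d=\sum_{i=1}^l\beta_i(x+y_i)^{e_i},
\end{equation}
where all constants are real, $k\ge1$, the $x_i$ are distinct, the $\alpha_i$ are nonzero, and $e_i<d$ for all $i$. Then $k+2l\ge d+2$.
\end{theorem}

\begin{proof}
The coefficient of $x^d$ shows that $k\ge2$. Number the $x_i$ in decreasing order and move all terms to the left-hand side. For a point $z\in(-x_1,-x_2)$ which is not a node, let $L$ be the sum of the terms with node less than $z$, and $R$ the sum of the others. Then $R=-L$. Exactly one term of $L$ has exponent $d$, so $\deg L=d$. Only finitely many polynomials $L$ arise in this way, and we can therefore choose $z$ such that $L(z),\ldots,L^{(d)}(z)$ are all nonzero. After a translation we may assume that $z=0$.

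Let $l_1$ and $l_2$ be the numbers of terms of exponent less than $d$ in $L$ and in $R$. Apply Lemma~\ref{horner} with $D=d$ to $L(x)$ and to $R(-x)=-L(-x)$. By~(\ref{complement}),
$$d\le(1+2l_1-1)+(k-1+2l_2-1)=k+2l-2.\qedhere$$
\end{proof}

This theorem contains the two main tools of~\cite{GMK}. Theorem~13 of that paper gives $2(k+l)\ge d+3$ for the same identity, and we obtain $2(k+l)\ge d+4$ since $k\ge2$. As a result, $(x+1)^{d+1}-x^{d+1}$ needs $\lceil(d+1)/2\rceil$ terms of exponent at most $d$, for both parities of $d$.

Theorem~1 of~\cite{GMK} says that distinct real powers $(x+a_i)^{e_i}$ are linearly independent if $n_1\le1$ and $n_j+n_{j-1}\le j$ for all $j$, where $n_j$ counts the exponents less than $j$. By Theorem~\ref{lb3}, a relation with largest exponent $d$ forces $n_{d+1}+n_d\ge d+2$. The hypothesis is thus needed only when $j-1$ is a repeated exponent.

\begin{remark}\label{opt}
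Theorems~\ref{lb1} and~\ref{lb3} are exactly optimal. As shown in~\cite[Proposition~18]{GMK}, one term can match the two leading coefficients of a polynomial of positive degree. By induction, a polynomial of degree $m$ is a sum of at most $\lceil(m+1)/2\rceil$ terms of exponent at most $m$. This matches Theorem~\ref{lb1}.

For $2\le k\le d+2$, the finite difference $\sum_{i=0}^{k-1}(-1)^i\binom{k-1}{i}(x+i)^d$ has degree $d-k+1$, or vanishes if $k=d+2$. It therefore gives an identity~(\ref{identity}) with $l=\lceil(d+2-k)/2\rceil$.
\end{remark}

\section{Changing fields}\label{fields}

Theorem~\ref{lb3} is false over $\cc$, where roots of unity give identities with $O(\sqrt d)$ terms~\cite[Proposition~19]{GMK}. In this section we obtain complex lower bounds by another route. We work in the more general model of~\cite{KKPS}:
\begin{equation}\label{general}
f(x)=\sum_{i=1}^l\beta_iQ_i(x)^{e_i},\qquad \beta_i\in\cc,\quad Q_i\in\cc[x],\quad\deg Q_i\le t.
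\end{equation}
The exponents are again unrestricted.

Call a map $\delta:\cc[x]\to\cc[x]$ \emph{admissible} if it is additive, satisfies the Leibniz rule, and does not increase degrees. Such a map is $\qq$-linear, but it need not be $\cc$-linear. Rational linear combinations of admissible maps are admissible. One example is $\theta=x\,\frac{d}{dx}$.

Further examples come from complex numbers $\tau_1,\ldots,\tau_n$ which are algebraically independent over $\qq$. In characteristic zero, a derivation of a subfield extends to any larger field~\cite[Ch.~VIII, \S5]{Lang}. We can thus extend the derivation $\tau_k\,\partial/\partial\tau_k$ of $\qq(\tau_1,\ldots,\tau_n)$ to $\cc$. Applying the extension to each coefficient of a polynomial gives an admissible map $\delta_k$.

\begin{proposition}\label{span}
Let $f$ be as in~(\ref{general}), and let $m\ge0$ and $A\ge1$ be integers. Let $S$ be the complex vector space spanned by the polynomials $x^a\Delta f$, where $0\le a<A$ and $\Delta$ is a composition of at most $m$ admissible maps. Then $\dim S\le l(mt+A)$.
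\end{proposition}

\begin{proof}
Consider one nonzero term $\beta Q^e$. Admissible maps extend to derivations of $\cc(x)$ by the quotient rule. For $j\ge0$, let
$$W_j=\{Q^{e-j}P:\ P\in\cc[x],\ \deg P\le jt\}\subseteq\cc(x).$$
We have $\beta Q^e\in W_0$ and $W_j\subseteq W_{j+1}$. For an admissible $\delta$, the formula
$$\delta(Q^{e-j}P)=Q^{e-j-1}\big((e-j)P\,\delta Q+Q\,\delta P\big)$$
shows that $\delta W_j\subseteq W_{j+1}$. Hence all the $x^a\Delta(\beta Q^e)$ lie in
$$\{Q^{e-m}P:\ \deg P\le mt+A-1\},$$
a complex vector space of dimension $mt+A$. Since $\Delta$ is additive, $S$ is contained in the sum of these spaces over the $l$ terms.
\end{proof}

\begin{theorem}[Fourth lower bound]\label{lb4}
Let $n\ge0$, $r\ge2$ and $A\ge1$ be integers. Let $\tau_1,\ldots,\tau_n$ be algebraically independent over $\qq$, and put $\tau_0=1$. If the polynomial
$$F(x)=\prod_{k=0}^n\ \sum_{u=0}^{r-1}\big(\tau_kx^{Ar^k}\big)^u$$
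is written under form~(\ref{general}), then
$$l\ge\frac{Ar^{n+1}}{(n+1)(r-1)t+A}.$$
\end{theorem}

\begin{proof}
Expanding the product gives $F=\sum_vM_v$, where $v$ ranges over $\{0,\ldots,r-1\}^{n+1}$ and
$$M_v=\tau_1^{v_1}\cdots\tau_n^{v_n}\,x^{A(v_0+v_1r+\cdots+v_nr^n)}.$$
For $1\le k\le n$ we have $\delta_kM_v=v_kM_v$. The admissible map
$$\delta_0=\frac1A\,\theta-\sum_{k=1}^nr^k\delta_k$$
satisfies $\delta_0M_v=v_0M_v$. For a given $v$, consider the operator
$$\prod_{k=0}^n\ \prod_{\substack{0\le u<r\\u\ne v_k}}(\delta_k-u),$$
with the factors in any fixed order. It annihilates $M_w$ for $w\neq v$, and multiplies $M_v$ by a nonzero integer. It is also an integer linear combination of compositions of at most $m=(n+1)(r-1)$ admissible maps.

The space $S$ of Proposition~\ref{span} therefore contains $x^aM_v$ for all $v$ and all $0\le a<A$. Up to nonzero factors, these are all the monomials of degree less than $Ar^{n+1}$. Hence $Ar^{n+1}\le l(mt+A)$.
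\end{proof}

\begin{corollary}\label{complexcor}
In each of the following cases, let $d$ be the degree of $F$ and let $l$ be the number of terms in a representation~(\ref{general}) of $F$, with $t\ge1$.
\begin{itemize}
\item[(i)] For the polynomial of Theorem~\ref{lb4} with $A=tr$,
$$l\ge\frac{r^{n+1}}{n+2}\ge\frac1{n+2}\Big(\frac dt\Big)^{\frac{n+1}{n+2}}.$$
\item[(ii)] For $F=(1+x)\prod_{k=1}^n(1+\tau_kx^{2^k})$,
$$l\ge\frac{d+1}{t\log_2(d+1)+1}.$$
\item[(iii)] For $F=\big(\sum_{i=1}^r\tau_ix^{i-1}\big)\big(\sum_{j=1}^r\tau_{r+j}x^{r(j-1)}\big)$, with $\tau_1,\ldots,\tau_{2r}$ algebraically independent,
$$l\ge\frac{d+1}{2t+1}.$$
\end{itemize}
\end{corollary}

\begin{proof}
In case (i), the denominator in Theorem~\ref{lb4} is at most $(n+2)tr$, and $d<tr^{n+2}$. Case (ii) is the theorem with $A=1$ and $r=2$, where $d+1=2^{n+1}$. In case (iii), the polynomials $\delta_i\delta_{r+j}F$ are nonzero multiples of the $r^2=d+1$ monomials of degree at most $d$. We apply Proposition~\ref{span} with $m=2$ and $A=1$.
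\end{proof}

Taking $n=t=1$ and $\tau_1=\pi$ in (i) gives the polynomial~(\ref{pi}). For larger $n$ one can take $\tau_k=e^{\sqrt{p_k}}$, with $p_k$ the $k$-th prime, by the Lindemann--Weierstrass theorem. For $n=0$ we recover the order $\sqrt{d/t}$ of~\cite{KKPS}.

The polynomial in (i) has $r^{n+1}$ monomials, so its complexity is determined up to a factor $n+2$. The polynomial in (ii) can be evaluated with $O(\log d)$ operations, yet it needs $\Omega(d/\log d)$ powers of complex polynomials of bounded degree.

Our proof makes essential use of transcendence, since every derivation of $\cc$ vanishes on the algebraic numbers. It does not give an $\Omega(d)$ bound over $\cc$ for a polynomial with rational coefficients of polynomial bit size. That form of the question in~\cite{GMK} is left open, as are the two conjectures of~\cite{KPG}. In view of Theorem~\ref{lb1}, the polynomial $1+x+\cdots+x^d$ is a natural candidate.

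\appendix

\section*{Appendix: an example}

We follow the proof of Theorem~\ref{lb1} for $d=3$ and the optimal representation
$$1+x+x^2+x^3=\tfrac23\big(x+\tfrac{13}9\big)+\big(x+\tfrac13\big)^3.$$
Both nodes are negative, so $p=2$ and $q=0$. We start from $\phi=1/(1-x)$, take $D=4$, and subtract each term on reaching its node. The signs of $L_z(z),\ldots,L_z^{(4)}(z)$ are as follows.
$$\begin{array}{l|ccccc|c}
 & 0&1&2&3&4&V\\\hline
z<-13/9 & +&+&+&+&+&0\\
z=-13/9 & +&-&+&+&+&2\\
z=-1/3 & +&-&+&-&+&4
\end{array}$$
After the second node, the remaining function is $G=x^4/(1-x)$. Its zero of order 4 at the origin requires four sign changes just to the left of $0$. Each term supplies at most two, and the table shows that both terms reach this maximum.

\end{document}
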